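\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\newtheoremstyle{citing}{3pt}{3pt}{\itshape}{}{\bfseries}{}{.5em}{\thmnote{#3}}
\theoremstyle{citing}
\newtheorem*{varthm}{}

\DeclareMathOperator{\diam}{diam}
\newcommand{\Cdim}{\mathcal{C}\mathrm{dim}}
\newcommand{\bdry}{\partial_\infty}
\newcommand{\eps}{\epsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}

\title[Conformal dimension via random paths]{Conformal dimension of random
groups via random paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mackay's bounds for the conformal dimension of the
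boundary of a random group, in the few relator model and in the density model
at densities $d<1/16$.

The lower bound comes from a first moment estimate for a random sequence of
paths in the Cayley graph; no round tree has to be embedded. The upper bound
comes from applying Euler's formula to polygons with a bounded number of sides.
In the density model the same arguments determine the conformal dimension up to
an absolute constant factor.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

\subsection{Overview}
A group given by a few long random relators is typically hyperbolic, and this
remains so for exponentially many relators, up to a threshold
\cite{Gro87,Gro93}. Its boundary is typically a Menger curve \cite{Cha,DGP}, so
the topology of the boundary does not tell these groups apart.

A finer invariant is Pansu's \emph{conformal dimension} \cite{Pan,MT}. For a
hyperbolic group $G$, the number $\Cdim(\bdry G)$ is the infimum of the
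Hausdorff dimensions of those metrics on $\bdry G$ which are quasi-symmetric to
a visual metric. It is a quasi-isometry invariant of $G$. Mackay \cite{Mac12}
bounded it for random groups at low density, and concluded that these groups
fall into infinitely many quasi-isometry classes. The purpose of this paper is
to prove his bounds by a simpler argument.

\subsection{Statement of results}
Let $S$ be a set of $m\geq2$ generators.

\begin{definition}
In the \emph{few relator model}, a fixed number $n\geq 1$ of relators are drawn
independently and uniformly from the cyclically reduced words in $S$ of length
at most $l$. In the \emph{density model} at density $d$, there are
$\lfloor(2m-1)^{dl}\rfloor$ relators, drawn in the same way from the cyclically
reduced words of length exactly $l$. A property is \emph{generic} if its
probability tends to $1$ as $l\to\infty$.
\end{definition}

The following are Theorems 1.3 and 1.4 of \cite{Mac12}. In both we can take
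$C=60$.

\begin{theorem}\label{thm-few}
For all $m\geq2$ and $n\geq1$, a generic group $G$ in the few relator model has
\[
 1+\frac1C\ \leq\ \Cdim(\bdry G)\ \leq\ C\log(2m-1)\,\frac{l}{\log l}.
\]
\end{theorem}

\begin{theorem}\label{thm-density}
For all $m\geq2$ and $0<d<1/16$, a generic group $G$ at density $d$ has
\[
 1+\frac{d\log(2m)}{C}\,\frac{l}{\log l}\ \leq\ \Cdim(\bdry G)\ \leq\
 \frac{C\log(2m-1)}{|\log d|}\,l .
\]
Hence generic groups meet infinitely many quasi-isometry classes as
$l\to\infty$.
\end{theorem}

These estimates have since been improved. Mackay \cite{Mac16} showed that the
conformal dimension is $2+o(1)$ in the few relator model, and is comparable to
$dl\log(2m-1)/|\log d|$ when $d<1/8$. Frost \cite{Fro} found a linear lower
bound at every $d<1/2$. Both papers obtain their lower bounds from undistorted
round trees in the Cayley complex, a method surveyed in \cite{Sta}. Fixed point
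properties on $L^p$ spaces give another approach, but only at densities above
$1/4$; see \cite{Opp}. Our proof also recovers the order of growth
$dl\log(2m-1)/|\log d|$ for $d<1/16$; see \eqref{eq-linear} and
Subsection~\ref{ssec-sharper}. It does not give the value $2+o(1)$, and we do
not treat higher densities.

\subsection{Outline of proof}
As in \cite{Mac12}, we reduce to two statements about finite small cancellation
presentations on $m$ generators. The first is an upper bound.

\begin{varthm}[Theorem \ref{thm-upper}.]
If $G$ has a $C'(\lambda)$ presentation with $\lambda\leq1/8$ and relators of
length at most $M$, then
\[
 \Cdim(\bdry G)\leq\frac{30M\log(2m-1)}{\log(1/\lambda)}.
\]
\end{varthm}

This is \cite[Theorem 4.1]{Mac12} with a worse constant and with $1/8$ in place
of $1/6$; neither change affects Theorems~\ref{thm-few} and \ref{thm-density}.
The idea of getting visual metrics from slim polygons is due to Bonk and
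Foertsch \cite{BF}. Mackay estimates the slimness of all polygons, by analysing
how successive layers of cells grow in a diagram. We observe that polygons with
at most $1/\lambda$ sides are enough, and for these one curvature count does the
job.

The second statement is a lower bound.

\begin{varthm}[Theorem \ref{thm-lower}.]
Let $G$ have a $C'(1/6)$ presentation with relators of length at most $M$, and
let $K\geq2$ be an integer. If every reduced word of length $3K+3$ occurs in a
relator, then
\[
 \Cdim(\bdry G)\geq1+\frac{(K-1)\log(2m-1)}{\log(M/K)}.
\]
\end{varthm}

With $K=\lfloor M^*/3\rfloor-1$ this implies \cite[Theorem 5.1]{Mac12}, under a
weaker small cancellation hypothesis.

We push a path away from the identity, over and over, by attaching relators
along it. This move is Champetier's \cite{Cha}. Following ideas of Gromov
\cite{Gro93} and Bourdon \cite{Bou}, Mackay lets it branch so as to build a
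round tree; attaching relators along long segments, as we do, comes from
\cite{Mac16}. In \cite{Mac12} the tree is then shown to be embedded and
undistorted, using the structure of geodesic bigons and triangles, and its
boundary is analysed in a separate model space.

We omit all of these steps. We choose one branch at random, and do not ask
whether it is embedded. A single consequence of Greendlinger's lemma
(Lemma~\ref{lem-key}) shows that a geodesic from the identity to a vertex we
construct must retrace one random choice from each earlier stage. So a given
vertex is exponentially unlikely to be reached, and H\"older's inequality turns
this into the bound.

Apart from van Kampen's lemma, we quote only basic facts about hyperbolic spaces
\cite[Chapter III.H]{BH} and quasi-symmetric maps \cite[Chapter 10]{Hei} in the
proof of the main theorems.

\subsection{Outline of paper}
Section~\ref{sec-random} deduces Theorems~\ref{thm-few} and \ref{thm-density}
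from the two statements above. Section~\ref{sec-cayley} contains the small
cancellation theory we need, and Section~\ref{sec-upper} proves the upper bound.
The random paths are built in Section~\ref{sec-paths}, and give the lower bound
in Section~\ref{sec-lower}.

\section{Subwords of random relators}\label{sec-random}

For a finite set $R$ of cyclically reduced words, let $R^*$ consist of all cyclic
conjugates of these words and their inverses. A word \emph{occurs in a relator}
if it is an initial segment of an element of $R^*$, and is a \emph{piece} if it
is an initial segment of two different elements of $R^*$. The presentation
$\langle S\mid R\rangle$ is $C'(\lambda)$ if every piece that begins $r\in R^*$
is shorter than $\lambda|r|$.

Estimates of the following kind are well known; compare \cite[9.B]{Gro93} and
\cite[Section 2]{Mac12}. We treat both models together. Write $a=2m-1$, let $N$
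be the number of relators, and put $L=\log_a(Nl)$.

\begin{proposition}\label{prop-random}
In the few relator model, and in the density model with $d<1/16$, the following
are generic.
\begin{enumerate}
\item Every relator has length at least $l/2$.
\item Every piece is shorter than $2L+\log_a l$.
\item Every reduced word of length $\lfloor L/2\rfloor$ occurs in a relator.
\end{enumerate}
\end{proposition}

\begin{proof}
The number of cyclically reduced words of length $j$ is comparable to $a^j$,
which gives (1). Condition on the lengths of the relators, and assume that they
satisfy (1) and that $l$ is large. The relators are independent, and the law of
each is invariant under cyclic conjugation. Each is a uniform reduced word
conditioned to be cyclically reduced, an event which has probability at least
$2/3$ whatever the letters before the last may be.

(2) Let $k=\lceil2L+\log_al\rceil\leq l/4$. A piece of length $k$ has two
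different readings, each specified by a relator, a starting point and a
direction. There are at most $(2Nl)^2$ pairs of readings. Fix a pair, and
conjugate cyclically so that neither reading passes the end of its relator. Two
readings of the same word in opposite directions cannot overlap, as the overlap
would be a non-empty reduced word equal to its inverse. So in every case, if the
readings agree then $k$ letters of one relator are each dictated by an earlier
letter or by another relator. This has probability at most $\frac32a^{-k}$, and
the sum over all pairs is at most $6/l$.

(3) Let $k=\lfloor L/2\rfloor$. The relators contain at least $Nl/(4(k+1))$
disjoint blocks of $k+1$ consecutive letters, none including the last letter of
a relator. Whatever precedes it, a block ends in a given reduced word of length
$k$ with probability at least $\frac23\cdot\frac1{2m}\cdot a^{-k}$, since some
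choice of its first letter cancels with neither neighbor. As
$a^k\leq\sqrt{Nl}$, the probability that some word is missed is at most
\[
 2\sqrt{Nl}\,\exp\Big(-\frac{\sqrt{Nl}}{12m(k+1)}\Big).
\]
This tends to $0$ because $k=O(\log(Nl))$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-few} and \ref{thm-density}]
We use Theorems~\ref{thm-upper} and \ref{thm-lower} with $M=l$ and
$K=\lfloor L/6\rfloor-1$. Proposition~\ref{prop-random} supplies their
hypotheses.

In the few relator model $L=\log_al+O(1)$. A generic presentation is
$C'(l^{-1/2})$, which gives the upper bound. Since
$(K-1)\log a=(\frac16+o(1))\log l$, we also get $\Cdim(\bdry G)\geq1+\frac17$.

In the density model $L=dl+O(\log l)$. A generic presentation is $C'(\lambda)$
for $\lambda=\min\{3d,1/8\}$, because $\lambda>2d$. The upper bound follows as
$\lambda\leq\sqrt d$. Moreover $K/l\to d/6$ and $\log(6/d)<2|\log d|$, so
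generically
\begin{equation}\label{eq-linear}
 \Cdim(\bdry G)\geq1+\frac{d\log(2m-1)}{12\,|\log d|}\,l .
\end{equation}
For large $l$ this is stronger than the required lower bound. The last assertion
holds because $\Cdim(\bdry G)$ is a finite quasi-isometry invariant, and the
lower bound tends to infinity.
\end{proof}

\section{Geodesics in small cancellation groups}\label{sec-cayley}

From now on $G=\langle S\mid R\rangle$ is a finite $C'(\lambda)$ presentation
with $\lambda\leq1/6$. Let $\Gamma$ be its Cayley graph, with metric $d_\Gamma$,
and write $|g|=d_\Gamma(1,g)$. Gromov products $(x\cdot y)$ are based at $1$. A
path in $\Gamma$ is \emph{reduced} if it never backtracks.

A \emph{face} is a closed path labelled by an element of $R^*$, taken up to
starting point and direction. A subpath of a face goes around it at most once. A
geodesic subpath of a face $F$ has length at most $|F|/2$. A subpath of $F$ which
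also lies on a different face is labelled by a piece, so it is shorter than
$\lambda|F|$.

\subsection{Curvature}
This subsection is classical; see \cite[Chapter V]{LS} and \cite{Str}. By van
Kampen's lemma, every closed path in $\Gamma$ bounds a reduced diagram. This is
a planar, tree-like union of discs and edges. The boundary of each $2$-cell maps
to a face, and each interior arc is labelled by a piece.

Let $\cD$ be one of the discs, and suppose it has at least two cells. Erase its
vertices of degree two, and call the resulting edges \emph{arcs}. If a cell $B$
has $e(B)$ exterior and $i(B)$ interior arcs, put
\[
 \kappa(B)=6-2e(B)-i(B).
\]
The numbers $\mathsf v,\mathsf a,\mathsf c$ of vertices, arcs and cells satisfy
$\mathsf v-\mathsf a+\mathsf c=1$, $3\mathsf v\leq2\mathsf a$ and
$2\mathsf a=\sum_B(2e(B)+i(B))$. Therefore
\begin{equation}\label{eq-curv}
 \sum_B\kappa(B)=6\mathsf c-2\mathsf a\geq6 .
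\end{equation}
If $e(B)=0$ then $i(B)>1/\lambda\geq6$, and in general $i(B)\geq e(B)$. So a cell
with $\kappa(B)>0$ has exactly one exterior arc, and $\kappa(B)=4-i(B)\leq3$.

In the next lemma a closed path starts and ends at a base point, and its
subpaths do not run through the base point.

\begin{lemma}[Greendlinger]\label{lem-green}
A reduced closed path of positive length has non-overlapping subpaths
$\sigma_1,\dots,\sigma_k$ such that each $\sigma_t$ is a subpath of a face $F_t$
and
\[
 |\sigma_t|>\frac{2+j_t}{6}\,|F_t|,
\]
where the $j_t$ are positive integers with $\sum_tj_t\geq3$.
\end{lemma}

\begin{proof}
In a reduced diagram for the path, only the base point can have degree one. So
there is an extremal disc $\cD$ whose boundary, read from some vertex $v$, is a
subpath of the path. If $\cD$ is one cell, take its boundary, with $j=3$.
Otherwise take the exterior arc of each cell $B$ with $\kappa(B)>0$, with
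$j=\kappa(B)$. It is longer than $(1-i(B)/6)|\partial B|=(2+j)|\partial B|/6$.
Discard the arc that has $v$ in its interior, if there is one. By
\eqref{eq-curv} the remaining values of $j$ sum to at least $3$.
\end{proof}

In particular the presentation is a Dehn presentation, so $G$ is hyperbolic.
Also, faces are simple closed curves. Otherwise a face $F$ would have a closed
subpath of length at most $|F|/2$. That subpath would contain more than half of
a face, which could be neither $F$ nor a different face.

\subsection{Free edges}
Fix a geodesic $w_g$ from $1$ to each vertex $g$. The following notion plays the
role of Champetier's lemmas on extending geodesics
\cite[Lemmas 4.19 and 4.20]{Cha}.

\begin{definition}
An edge $s$ leaving $g$ is \emph{free} if $w_gs$ is reduced, and no face $F$ has
a subpath $\sigma s$ in which $\sigma$ is a terminal segment of $w_g$ with
$|\sigma|\geq|F|/6$.
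\end{definition}

At most one face $F$ contains a terminal segment of $w_g$ of length at least
$|F|/6$, for the shorter of two such segments would be too long for a piece.
Hence, \emph{apart from the edge leading back along $w_g$, at most one edge at
$g$ is not free}.

\begin{lemma}\label{lem-key}
Let $Q$ be a subpath of a face $F$ which leaves each of its two endpoints along a
free edge. Then every geodesic from $1$ to an interior vertex of $Q$ passes
through an endpoint of $Q$, and follows $Q$ from there on.
\end{lemma}

\begin{proof}
It suffices to show that every geodesic $\beta$ from $1$ to an interior vertex
$h$ of $Q$ ends with an edge of $F$, since we can then trace $\beta$ backwards.
Suppose that $\beta$ does not. Let $\alpha$ be the shorter part of $Q$ from an
endpoint $g$ to $h$, so that $1\leq|\alpha|\leq|F|/2$. The closed path
$w_g\alpha\beta^{-1}$ is reduced. It has at most two \emph{corners}, at $g$ and
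at $h$, where its three parts meet.

Let $\sigma$ be a subpath of this path which is also a subpath of a face $F'$.
Its portion in each of $w_g$, $\alpha$ and $\beta^{-1}$ has length at most
$|F'|/2$. If $\sigma$ runs through the corner $g$, its portion in $w_g$ is
shorter than $|F'|/6$, because $\alpha$ begins with a free edge. If $\sigma$ runs
through the corner $h$, then $F'\neq F$, so its portion in $\alpha$ is shorter
than $|F'|/6$. Thus if $\sigma$ runs through $c$ corners, then
\[
 |\sigma|\leq\frac{3+c}{6}\,|F'| .
\]
So each path $\sigma_t$ given by Lemma~\ref{lem-green} runs through at least
$j_t$ corners. This requires three corners in all, a contradiction.
\end{proof}

\section{Slim polygons and an upper bound for conformal dimension}
\label{sec-upper}

\begin{theorem}\label{thm-upper}
If $G$ has a $C'(\lambda)$ presentation with $\lambda\leq1/8$ and relators of
length at most $M$, then
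\[
 \Cdim(\bdry G)\leq\frac{30M\log(2m-1)}{\log(1/\lambda)}.
\]
\end{theorem}

\subsection{Polygons with few sides}
Call a path \emph{taut} if it is simple and contains at most half of the edges of
each face. A geodesic is taut, since its first and last vertices on a face $F$
are at most $|F|/2$ apart.

\begin{lemma}\label{lem-slim}
Suppose $\lambda\leq1/8$, and consider a polygon in $\Gamma$ with $n$ taut sides,
$2\leq n\leq1/\lambda$. Each vertex $x$ of a side either lies on another side, or
is joined to one by a chain of at most $30$ successively intersecting faces.
\end{lemma}

\begin{proof}
Take a reduced diagram for the polygon. We may assume that the side containing
$x$ has an edge at $x$. If this edge bounds no cell, then the boundary path
crosses it twice, and so $x$ lies on another side. Otherwise the edge lies on
the boundary of a disc $\cD$. As we go around $\partial\cD$ the side changes at
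most $n$ times, and it does change, because sides are simple. So we may assume
that $\cD$ has more than one cell.

Call a cell $B$ of $\cD$ \emph{one-sided} if its exterior edges, if any, all
belong to one side. Its interior arcs then make up at least half of its
boundary, so $i(B)>1/(2\lambda)\geq4$. If $e(B)\geq1$ then
$\kappa(B)\leq4-i(B)\leq-i(B)/5$. If $e(B)=0$ then $i(B)\geq9$, so
$\kappa(B)\leq-i(B)/3$. Either way $\kappa(B)<-1/(10\lambda)$.

A cell with $\kappa(B)>0$ therefore has a change of side inside its exterior
arc. There are at most $n$ such cells, each with $\kappa(B)\leq3$. By
\eqref{eq-curv} there are fewer than $30\lambda n\leq30$ one-sided cells. Now
take a shortest chain of cells of $\cD$ from $x$ to a cell with an exterior edge
on another side. All but its last cell are one-sided.
\end{proof}

\subsection{Visual metrics}
We need a variant of Frink's chain lemma \cite{Fri}.

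\begin{lemma}\label{lem-chain}
Let $k\geq2$ be an integer, and let $\phi\colon X\times X\to(0,\infty)$ satisfy
$\phi(x_0,x_n)\leq k\max_i\phi(x_{i-1},x_i)$ for all chains $x_0,\dots,x_n$ with
$1\leq n\leq2k-1$. Then $\phi(x_0,x_n)\leq k\sum_i\phi(x_{i-1},x_i)$ for all
chains with $n\geq1$.
\end{lemma}

\begin{proof}
We induct on $n$. Let $\Sigma$ be the sum, and lay out the steps as consecutive
half-open intervals of lengths $\phi(x_{i-1},x_i)$ filling $[0,\Sigma)$. Between
$1$ and $k-1$ steps contain one of the points $j\Sigma/k$, $0<j<k$. The others
form at most $k$ runs, each of total length at most $\Sigma/k$. By induction,
$\phi$ is at most $\Sigma$ on the two ends of a run. Replacing each run by one
step leaves at most $2k-1$ steps, each of size at most $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-upper}]
Let $k=\lfloor1/(2\lambda)\rfloor\geq\lambda^{-1/2}$ and $\eps=(\log k)/(15M)$.
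Choose a geodesic $[x,y]$ for all $x,y\in G$, and put
\[
 \phi(x,y)=\exp\big(-\eps\,d_\Gamma(1,[x,y])\big).
\]
Faces have diameter at most $M/2$. So by Lemma~\ref{lem-slim}, if $n\leq2k-1$
then each vertex of $[x_0,x_n]$ is within $15M$ of some $[x_{i-1},x_i]$. As
$e^{15M\eps}=k$, Lemma~\ref{lem-chain} applies to $\phi$.

By hyperbolicity, $d_\Gamma(1,[x,y])$ differs from $(x\cdot y)$ by a bounded
amount. Letting the points of a chain tend to the boundary, we get
\[
 e^{-\eps(\xi_0\cdot\xi_n)}\leq C_1\sum_{i=1}^ne^{-\eps(\xi_{i-1}\cdot\xi_i)}
 \qquad(\xi_0,\dots,\xi_n\in\bdry G),
\]
with $C_1$ independent of the chain. The infimum of these sums over all chains
from $\xi$ to $\xi'$ is thus a metric comparable to $e^{-\eps(\xi\cdot\xi')}$,
that is, a visual metric with parameter $\eps$.

The endpoints of the geodesic rays from $1$ through a vertex $g$ form a set of
diameter $O(e^{-\eps|g|})$. There are at most $2m(2m-1)^{t-1}$ vertices with
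$|g|=t$. So our metric has Hausdorff dimension at most $\log(2m-1)/\eps$, and the
theorem follows.
\end{proof}

\subsection{A sharper bound}\label{ssec-sharper}
This subsection is not needed for Theorems~\ref{thm-few} and \ref{thm-density}.
We repeat the last proof in the metric where faces have diameter one, which is
familiar from \cite{GS}. A bound of the resulting form was proved in
\cite[Theorem 1.1]{Mac16} for one-ended groups, using walls and
$\ell_p$-cohomology.

\begin{proposition}\label{prop-sharper}
Under the hypotheses of Theorem~\ref{thm-upper},
\[
 \Cdim(\bdry G)\leq\frac{60\log(2m+2|R|M^2)}{\log(1/\lambda)}.
\]
\end{proposition}

\begin{proof}
Call a path \emph{basic} if it is an edge or a subpath of a face. Let
$\hat d(x,y)$ be the least number of basic paths needed to join $x$ to $y$. This
is the word metric of a symmetric generating set with at most $2m+2|R|M^2$
elements. Now let $[x,y]$ be a shortest path in $\Gamma$ among those from $x$ to
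$y$ made of $\hat d(x,y)$ basic paths. It is simple, and its vertex set is within
Hausdorff $\hat d$-distance $1$ of a $\hat d$-geodesic.

We claim that $[x,y]$ is taut. Let $\pi$ be its part between its first and last
vertices on a face $F$. Suppose $\pi$ shares edges with at least three of the
basic paths, or with one that lies on $F$. Then replacing $\pi$ by the shorter
way around $F$ does not increase the number of basic paths, so $|\pi|\leq|F|/2$.
Otherwise $\pi$ has fewer than $2\lambda|F|$ edges on $F$, by the standard fact
that two faces of a $C'(1/6)$ presentation have connected intersection (see
\cite[Section 2]{Mac16}).

By Lemma~\ref{lem-slim}, the proof of Theorem~\ref{thm-upper} now applies to
$\hat d$, with $30$ in place of $15M$. Changing the generating set changes visual
metrics only by a quasi-symmetry.
\end{proof}

For generic groups this gives an absolute upper bound in the few relator model.
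At density $d<1/16$ it gives $(120+o(1))\,dl\log(2m-1)/|\log d|$, which matches
\eqref{eq-linear} up to a constant factor.

\section{Building random paths in the Cayley graph}\label{sec-paths}

The rest of the paper proves the following.

\begin{theorem}\label{thm-lower}
Let $G$ have a $C'(1/6)$ presentation with relators of length at most $M$, and
let $K\geq2$ be an integer. If every reduced word of length $3K+3$ occurs in a
relator, then
\[
 \Cdim(\bdry G)\geq1+\frac{(K-1)\log(2m-1)}{\log(M/K)}.
\]
\end{theorem}

Put $V=(2m-1)^{K-1}$ and $H=M/K$. Note that $G$ is infinite. Indeed, at any
vertex $g$ there are two free edges, and they lie on a common face. By
Lemma~\ref{lem-key}, the other vertices of that face are further from $1$ than
$g$ is.

\subsection{The construction}
We build reduced paths $E_0,E_1,\dots$, each read from left to right. Certain
positions along $E_n$, including both ends, are \emph{marks}, and consecutive
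marks are at most $K$ edges apart. Each mark has an \emph{exit}: a free edge at
its vertex, other than the edges of $E_n$ adjacent to that position. The paths
need not be simple, and several marks may occupy the same vertex. Choices not
declared to be random are made by some fixed rule.

\subsubsection{Initial step}
Choose $\delta$ so that $(x\cdot z)\geq\min\{(x\cdot y),(y\cdot z)\}-\delta$ for
all $x,y,z\in G$. Let $E_0$ be a geodesic of length $2T$ with midpoint $1$, where
$T>2\delta+1$ is an integer, and mark all its vertices. We may take $w_g$ to lie
in $E_0$ for $g\in E_0$. At most three of the $2m\geq4$ edges at a mark are then
on $E_0$ or not free, so exits exist.

\subsubsection{Inductive step}
At each mark of $E_n$, extend the exit to a reduced path of length $K$, called
the \emph{stem}. The stems are chosen at random, independently, each uniformly
from its $V$ possibilities. At the tip of each stem choose two different edges
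which continue it without backtracking, the left and right \emph{prongs}; see
Figure~\ref{fig-step}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1]
\draw (-0.8,0)--(8.8,0) node[right]{$E_n$};
\foreach \x in {0,4,8}{
  \draw (\x,0)--(\x,1);
  \draw (\x-0.4,1.4)--(\x,1)--(\x+0.4,1.4);
  \fill (\x,0) circle (2pt);}
\draw[very thick] (0.4,1.4) arc (180:0:1.6 and 1.2)
  --(4,1)--(4.4,1.4) arc (180:0:1.6 and 1.2);
\foreach \c in {2,6}{\foreach \t in {0,45,90,135,180}{
  \fill ({\c+1.6*cos(\t)},{1.4+1.2*sin(\t)}) circle (2pt);}}
\node[below] at (0,0) {$y$};
\node[below] at (4,0) {$y'$};
\node at (2,1.2) {$F$};
\node at (2,2.95) {$A$};
\node[left] at (0,0.5) {\small stem};
\node[left] at (-0.35,1.25) {\small prong};
\node at (8.1,2.4) {$E_{n+1}$};
\end{tikzpicture}
\caption{From $E_n$ to $E_{n+1}$; the dots are marks}\label{fig-step}
\end{figure}

Let $y,y'$ be consecutive marks, with $y$ on the left. Consider the path that
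runs down the right prong and the stem of $y$, along $E_n$ to $y'$, and up the
stem and the left prong of $y'$. It is reduced, with length between $2K+3$ and
$3K+2$. By hypothesis it is a proper subpath of some face $F$. Let $A$ be the
rest of $F$, so that $1\leq|A|\leq M-2K-3$. Mark both ends of $A$, and enough
other vertices to leave gaps of at most $K$, using $\lceil|A|/K\rceil+1\leq H$
marks in all. We call $y$ and $y'$ the \emph{parents} of these marks.

Let $E_{n+1}$ consist of the paths $A$ in order, each joined to the next through
the two prongs between them. It is reduced because those prongs are different,
and its marks are at most $K$ apart because $K\geq2$.

Let $Q$ be the subpath of $F$ from $y$ to $y'$ that contains $A$. It leaves $y$
and $y'$ along their exits, so Lemma~\ref{lem-key} gives the following for each
mark $z$ on $A$.
\begin{equation}\label{eq-parent}
\parbox{0.8\textwidth}{\itshape Every geodesic from $1$ to $z$ passes through a
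parent of $z$, and follows $Q$ from there to $z$.}
\end{equation}
In particular $w_z$ ends with an edge of $F$. So at most three edges at $z$ are
on $F$ or not free, and we take one of the others as the exit of $z$. This
completes the step.

\subsection{Properties of the marks}
Let $\cM\subset G$ be the random set of vertices which carry a mark of some
$E_n$. We show that $\cM$ is well spread out, but always leads to a continuum in
the boundary.

\begin{lemma}\label{lem-spread}
If $V^{q-1}>H$, then $\sum_{x\in G}\Prob(x\in\cM)^q<\infty$.
\end{lemma}

\begin{proof}
Fix $x\in G$. Say that a mark is \emph{used} if the geodesic $w_x$ reaches its
vertex and then either ends or takes its exit. Let $X_n$ be the number of used
marks of $E_n$.

Let $z$ be a used mark of $E_{n+1}$. By \eqref{eq-parent}, $w_x$ runs up the
whole stem of a parent $y$ of $z$, then along a prong, and on along $Q$ to $z$.
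So $y$ is used. Moreover $y$ determines $z$: the prong taken by $w_x$ determines
$Q$, and $z$ is the place where $w_x$ stops following $Q$. Hence $X_{n+1}$ is at
most the number of used marks of $E_n$ whose stem lies in $w_x$. Given all the
earlier choices, the stem of a used mark does so with probability at most $1/V$.
Therefore
\[
 \Exp X_{n+1}\leq\Exp X_n/V .
\]

Let $\nu_n(x)$ be the expected number of marks of $E_n$ at $x$. All these marks
are used, so $\nu_n(x)\leq(2T+1)V^{-n}$. As $E_n$ has at most $(2T+1)H^n$ marks,
\[
 \sum_x\nu_n(x)^q\leq\Big(\max_x\nu_n(x)\Big)^{q-1}\sum_x\nu_n(x)
 \leq(2T+1)^q\big(HV^{1-q}\big)^n .
\]
Thus $\sum_n\nu_n\in\ell^q(G)$, and $\Prob(x\in\cM)\leq\sum_n\nu_n(x)$.
\end{proof}

Fix a visual metric $\rho$ on $\bdry G$, of diameter at most $1$.

\begin{lemma}\label{lem-continuum}
There are constants $c,D>0$ such that, for every outcome, $\bdry G$ contains a
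connected set $\gamma$ of diameter at least $c$, each point of which is the end
of a geodesic ray from $1$ that stays within $D$ of $\cM$.
\end{lemma}

\begin{proof}
By \eqref{eq-parent} and induction, every geodesic from $1$ to a mark of $E_n$
has length at least $n$, and stays within $D=\max\{M,T\}$ of $\cM$. Let $\gamma$
be the Hausdorff limit of a subsequence of the $E_n$ in the compact metrizable
space $\Gamma\cup\bdry G$. Then $\gamma$ is connected and lies in $\bdry G$. Each
of its points is a limit of marks, and the geodesics from $1$ to those marks
subconverge to a ray of the required kind.

Let $x_n,y_n$ be the first and last marks of $E_n$. Each path $A$ has at least
two marks, so the parents of the first two marks of $E_{n+1}$ are the first two
marks of $E_n$. By \eqref{eq-parent}, a geodesic from $1$ to $x_n$ passes through
one of the first two vertices of $E_0$, say $x$. Likewise a geodesic to $y_n$
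passes through one of the last two, say $y$. Then $(x\cdot x_n)$ and
$(y\cdot y_n)$ are at least $T-1>2\delta$, while
\[
 0=(x\cdot y)\geq\min\{(x\cdot x_n),(x_n\cdot y_n),(y_n\cdot y)\}-2\delta .
\]
So $(x_n\cdot y_n)\leq2\delta$, and subsequential limits of $x_n$ and $y_n$ give
two points of $\gamma$ a definite distance apart.
\end{proof}

\section{From random paths to a lower bound}\label{sec-lower}

We finish with the length--volume argument of Pansu \cite{Pan} and Bourdon
\cite[Lemma 1.6]{Bou}, carried out in the Cayley graph.

\begin{proof}[Proof of Theorem~\ref{thm-lower}]
Let $1<p<1+\log V/\log H$ and $q=p/(p-1)$, so that $V^{q-1}>H$. By
Lemma~\ref{lem-spread}, the function $f(x)=\Prob(x\in\cM)$ lies in $\ell^q(G)$.
Suppose that some metric $\rho'$ quasi-symmetric to $\rho$ has Hausdorff
dimension less than $p$. It suffices to reach a contradiction.

Write $\diam$ and $\diam'$ for diameters in $\rho$ and $\rho'$, and let $\eps$ be
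the parameter of $\rho$. By compactness, the sets $\gamma$ of
Lemma~\ref{lem-continuum} all have $\diam'\gamma\geq c'$ for some $c'>0$. Given
$\eta>0$, cover $\bdry G$ by finitely many non-empty open sets $U_i$ with
$\sum_i(\diam'U_i)^p<\eta^p$. Discard those which are single points, as an
isolated point lies on no $\gamma$. Below, $D_1$ and the constants implied by
$\lesssim$ do not depend on $\eta$ or on the cover.

On a geodesic ray from $1$ to a point of $U_i$, let $g_i$ be the vertex with
\[
 |g_i|=\lfloor-\eps^{-1}\log\diam U_i\rfloor .
\]
By hyperbolicity, every geodesic ray from $1$ to a point of $U_i$ passes within a
bounded distance $D_1$ of $g_i$. For $g\in G$, let $W_g$ be the union of the
sets $U_i$ with $g_i=g$; an empty union has diameter $0$. If $g_i=g$, then
$U_i\subset W_g$ and
\[
 \diam W_g\lesssim e^{-\eps|g|}\lesssim\diam U_i .
\]
A quasi-symmetry sends nested sets of comparable diameter to sets of comparable
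diameter \cite[Proposition 10.8]{Hei}. So $\diam'W_g\lesssim\diam'U_i$, and
therefore
\[
 \sum_g(\diam'W_g)^p\lesssim\eta^p .
\]

Let $B$ be the ball of radius $D+D_1$ about $1$ in $G$. If $W_g$ meets $\gamma$,
then $gB$ meets $\cM$. Since $\gamma$ is connected and is covered by the open
sets $W_g$, for every outcome we have
\[
 c'\leq\diam'\gamma\leq\sum_{g\,:\,gB\cap\cM\neq\emptyset}\diam'W_g .
\]
Taking the expectation of the last sum, and using H\"older's inequality,
\[
 c'\leq\sum_{h\in B}\sum_gf(gh)\diam'W_g\lesssim|B|\,\|f\|_q\,\eta .
\]
This is false for small $\eta$.
\end{proof}

\end{document}
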